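\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[margin=3cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Unbounded Losses from Projection Bias in Effort Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A person who projects her current tiredness onto the future may start and quit a long task over and over. Kaufmann (2021) shows that, near a critical reward, she can waste the entire efficient cost of the task. I show that her loss in fact tends to infinity, from both sides of the critical reward and for every degree of bias in $(0,1)$. This happens exactly when marginal disutility is unbounded, and I find the order of divergence for each disutility function. With $T$ days, the worst-case loss is of order $\ln T$ times the reward. The best coefficient that is valid for all degrees of bias is $\max_{t>0}(1-\exp(-t))^2/t\approx 0.4073$, and almost unbiased people approach it. For strongly biased people I find the exact coefficient at each degree of bias.
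\end{abstract}

{\small\textbf{\textit{JEL ---}} D91, J22}

\section{Introduction}

Someone who spreads a task over many days must keep deciding whether it is worth finishing. Under \emph{projection bias} (Loewenstein, O'Donoghue, and Rabin (2003)), her answer depends on how tired she is.\footnote{See Augenblick and Rabin (2019) for evidence on real-effort tasks.} The task can look worthwhile every morning and hopeless every afternoon, so that she works each day and still falls behind.

Kaufmann (2021, Proposition 4) analyzes this behavior for a task that pays $B$ only if work $E$ is done by a deadline.\footnote{The paper was published as Kaufmann (2022). The statements and numbering that I cite are those of the 2021 arXiv version.} He shows that a critical reward $B_C$ separates abandonment from completion. As $B$ rises to $B_C$, the limit of the person's utility is at most $-D(E)$, where $D(E)$ is the cost of doing the task efficiently. This leaves open how large the loss really is, which is the question I study.

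In Section 2, I set out the model. In Section 3, I show that the limit of utility is $-\infty$. The same holds as $B$ falls to $B_C$, where the person finishes and is paid. The result covers every disutility function that Kaufmann allows, and I give an integral that determines the speed of divergence up to a constant factor.

An infinite loss requires infinitely many days, so in Section 4 I turn to tasks that last $T$ days. For every degree of bias, the worst-case loss is of order $B\ln T$. It is at most $B(\kappa\ln T+O(1))$ with $\kappa\approx0.4073$, and no smaller constant works for all degrees of bias. Power functions are the worst disutilities when the bias is strong, but not when it is weak.

This paper is closest to Kaufmann (2021), to whom the model and the threshold description of behavior are due. O'Donoghue and Rabin (1999) show that a small present bias can cause large losses when a naive person repeats her mistake. Kleinberg and Oren (2014) take a worst-case approach to present bias, and find cost ratios that are exponential in the size of the task. I adopt their worst-case viewpoint, but the mechanism differs: here the person discounts nothing, and the size of her error depends on her own effort.

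\section{A Model of Projection Bias with a Deadline}

\subsection{The Formal Model}

\paragraph{Environment}
Working $e$ hours in a day costs $D(e)$. A task $(E,B)$, with $E,B>0$, pays $B$ if total work reaches $E$ by the deadline, and nothing otherwise.

\begin{definition}[Admissible Disutility]
A function $D\in C^1[0,\infty)$ is admissible if $D(0)=0$, $D'(0)\ge0$, $D'(e)\to\infty$ as $e\to\infty$, and $D''$ exists on $(0,\infty)$ and has a positive lower bound on each compact subset of $(0,\infty)$.
\end{definition}

\paragraph{Perceived Disutility}
Let $\alpha\in(0,1)$ be the degree of bias, and write $\beta=1-\alpha$. After $s$ hours of work, the person believes that a day of $y$ hours costs
\[
\tilde D(y|s)=\beta D(y)+\alpha D'(s)\,y .
\]
She is unaware that this belief will change.

\paragraph{Behavior}
Days are indexed by $x\in[0,1)$. If work $E_x$ remains, the \emph{required pace} is $y_x=E_x/(1-x)$. After $s$ hours, the perceived cost of finishing is
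\[
G(x,s,E_x)=(1-x)\tilde D(y_x|s).
\]
The person stops for the day when she has met the pace or when this cost exceeds $B$.

\begin{definition}[Continuous-Time Task]\label{def:cont}
Remaining work solves $\dot E_x=-e_x$ with $E_0=E$. Here $e_x=0$ if $G(x,0,E_x)\ge B$, $e_x=y_x$ if $G(x,y_x,E_x)\le B$, and otherwise $e_x$ solves $G(x,e_x,E_x)=B$. Cost and utility are
\[
K(B)=\int_0^1D(e_x)\,dx,\qquad u(B)=B\cdot\mathbf 1\{E_1=0\}-K(B).
\]
\end{definition}

\subsection{Discussion of the Model}

This is the model of Kaufmann (2021, Section 5), except that he requires a uniform bound $D''>d>0$. Dropping that bound admits, among others, all power functions $e^p/p$ with $p>1$. The assumption $D'\to\infty$ is necessary for unbounded losses: if $D'\le\bar m$, then $K(B)\le\bar mE$.

\section{Losses with a Continuum of Days}

Consider Clara, who has $D(e)=e^2/2$ and faces the reward $B=D(E)$. An unbiased person would be indifferent about the task.\footnote{This is the continuous-time version of the example of Beth in Kaufmann (2021).} Since $\tilde D(y|y/2)=D(y)$, the path
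\[
E_x=E\sqrt{1-x},\qquad e_x=\frac{y_x}{2}=\frac{E}{2\sqrt{1-x}}
\]
satisfies $G(x,e_x,E_x)=B$ for every $\alpha$. Clara does half of what is required each day, and she finishes exactly at the deadline. Her cost up to day $x$ is $\frac B4\ln\frac1{1-x}$. Each time the remaining time halves she pays the same amount again, while the cost of finishing stays at $B$.

The first proposition shows that this outcome does not depend on the functional form. All proofs are in the appendix.

\begin{proposition}\label{prop:infinite}
Let $D$ be admissible, $\alpha\in(0,1)$ and $E>0$. There is a unique $B_C\in(\tilde D(E|0),\tilde D(E|E))$ such that:
\begin{itemize}
\item if $B<B_C$, the person quits for good before the deadline;
\item if $B>B_C$, she works at the required pace from some day on, and finishes;
\item if $B=B_C$, then $0<e_x<y_x$ on every day, she finishes, and $K(B_C)=\infty$.
\end{itemize}
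Moreover,
\[
\lim_{B\uparrow B_C}u(B)=\lim_{B\downarrow B_C}u(B)=-\infty .
\]
\end{proposition}

The first two points are Kaufmann's when $D''>d$. The rest replaces his bound $-D(E)$ by the exact limit and extends it to rewards above $B_C$. The next result gives the speed at which the cost builds up. Define
\[
\Phi(a,b)=\int_a^b\Big(1-\frac{D(z)}{zD'(z)}\Big)\frac{dz}{z}.
\]

\begin{proposition}\label{prop:rate}
Let $D$ be admissible, let $B=B_C$, and let $\bar z(x)$ solve $zD'(z)=B/(1-x)$. There is a constant $M$, depending only on $\alpha$, such that for all $x<1$,
\[
\frac\alpha6\,\Phi(E,\bar z(x))-M\le\frac1B\int_0^xD(e_t)\,dt\le\frac1\alpha\,\Phi(E,\bar z(x))+M .
\]
Moreover, $\Phi(E,\infty)=\infty$.
\end{proposition}

Thus the cost is of order $\ln\frac1{1-x}$ for power functions. It is of order $\ln\ln\frac1{1-x}$ for both $D(e)=\exp(e)-1$ and $D(e)=e\ln(1+e)$.

Large losses do require a reward close to $B_C$. For Clara's disutility,\footnote{Put $t=-\ln(1-x)$ and $r=B/((1-x)D(y_x))$. While $0<e_x<y_x$ we have $r=\beta+2\alpha e_x/y_x$, so $dr/dt=r(r-1)/\alpha$. Hence $1-1/r=(1-B_C/B)\exp(t/\alpha)$ until $r$ reaches $\beta$ or $1+\alpha$. Until then the cost per unit of $t$ is $B(1/4+O(|r-1|))$. The cost afterwards is at most $B$.}
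\[
K(B)=\frac{\alpha B}{4}\ln\frac1{|B-B_C|}+O(1)\qquad\text{as }B\to B_C .
\]

\section{Losses with Finitely Many Days}

\subsection{Model for $T$-Day Tasks}

In this section $E$ and $B$ are totals over $T$ days. The subscript $n=T,\dots,1$ counts the days left, including the current one. The person still plans to spread her work evenly, but the hours she has already worked today are sunk.

\begin{definition}[$T$-Day Task]
Let $E_T=E$, $y_n=E_n/n$ and $E_{n-1}=E_n-e_n$. The perceived cost of finishing is
\[
R_n(s)=n\tilde D(y_n|s)-\tilde D(s|s).
\]
Effort is $e_n=\inf\{s\in[0,y_n]:R_n(s)>B\}$, with $e_n=y_n$ if this set is empty. Total cost is $K=\sum_nD(e_n)$. The loss $L$ is the optimal utility $\max\{0,B-TD(E/T)\}$ minus the realized utility. The worst-case relative loss is
\[
W_T(\alpha)=\sup\{L/B:\ D\text{ admissible},\ E>0,\ B>0\}.
\]
\end{definition}

Note that $L\ge0$ and $|L-K|\le B$.

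\subsection{Results for $T$-Day Tasks}

The divergence in Proposition \ref{prop:infinite} carries over to long finite horizons.\footnote{Kaufmann (2021) cites a working paper, Kaufmann (2020), for convergence of the discrete model to the continuous one. The appendix includes the short argument needed here.}

\begin{corollary}\label{cor}
Fix an admissible $D$, $\alpha\in(0,1)$ and a daily workload $\bar E$ with critical reward $B_C$. In the $T$-day task $(T\bar E,TB_C)$, the loss per day tends to infinity with $T$.
\end{corollary}

Clara's path suggests a loss of about $\frac B4\ln T$, since her last day starts at $1-x=1/T$. Other disutilities do more harm. Define
\[
k_p(\alpha)=\Big[\beta\Big(\frac p{p-1}\Big)^p+\frac{\alpha p^2}{p-1}\Big]^{-1},\qquad k(\alpha)=\max_{p>1}k_p(\alpha),
\]
and
\[
\kappa=\max_{t>0}\frac{(1-\exp(-t))^2}{t}\approx0.4073 .
\]
The number $k_p$ is the coefficient produced by $D(e)=e^p/p$. We have $1/4=k_2\le k(\alpha)<\exp(-1)<\kappa$.

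\begin{proposition}\label{prop:worst}
The worst-case relative loss has the following properties.
\begin{enumerate}
\item For every $\alpha\in(0,1)$ there is a constant $M$ such that for all $T\ge2$,
\[
k(\alpha)\ln T-M\le W_T(\alpha)\le\min\Big\{\kappa,\frac1{2+2\sqrt\alpha}\Big\}\ln T+\frac4{\alpha(1-\alpha)} .
\]
\item The constant $\kappa$ is optimal:
\[
\lim_{\alpha\to0}\ \liminf_{T\to\infty}\frac{W_T(\alpha)}{\ln T}=\kappa .
\]
\item There is an $\alpha_0<1$ such that for each $\alpha\in(\alpha_0,1)$,
\[
W_T(\alpha)=k(\alpha)\ln T+O(1)\qquad\text{as }T\to\infty .
\]
\end{enumerate}
\end{proposition}

The logarithm arises because a person with $n\geq 2$ days left never spends more than $B/(n-1)$ on the current day. The coefficient is well below one because she stays undecided only by falling behind, which keeps her effort below the required pace.

For a weak bias, the disutilities that approach $\kappa$ have marginal disutility that rises in steps. The proof divides time into stretches, over each of which the number of days left falls by a factor of about $3.5$. She pays about half the reward on every stretch.

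The coefficient tends to $1/4$ as $\alpha\to1$. Over long enough horizons, the worst case is therefore worse for a weakly biased person than for a strongly biased one. The order of limits matters here, since the horizon needed depends on $\alpha$.

\section{Discussion and Conclusion}

A projection-biased person works only while she believes that the reward covers the remaining cost. Even so, she can lose any multiple of that reward. The loss grows at most logarithmically in the horizon, and $\kappa$ is the optimal coefficient over all degrees of bias.

I have not found the exact coefficient for a fixed $\alpha\le\alpha_0$, and the proof gives no numerical value for $\alpha_0$. At $\alpha=1/2$, the lower and upper coefficients in Proposition \ref{prop:worst} are about $0.258$ and $0.293$. It remains open at which degree of bias power functions stop being the worst case. The results also rely on the person never learning from her reversals, which is a stronger assumption the longer the horizon.

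\appendix
\section{Proofs}

Throughout, $m=D'$ and $A(z)=D(z)/z$. Both are strictly increasing and unbounded, and $A<m$ on $(0,\infty)$.

\subsection{Proofs for Section 3}

Along any solution $y_x$ is nondecreasing, because $\dot y_x=(y_x-e_x)/(1-x)$. For fixed $z\ge 0$,
\begin{equation}\label{eq:dG}
\frac d{dx}G(x,z,E_x)=\beta\big[m(y_x)(y_x-e_x)-D(y_x)\big]-\alpha m(z)e_x .
\end{equation}

\begin{lemma}\label{lem:ode}
Definition \ref{def:cont} has a unique solution. Both $E_x$ and $e_x$ are continuous in $B$, uniformly on compact subsets of $[0,1)$. If $e_{x_0}=0$, then $G(x,0,E_x)>B$ for all $x>x_0$. If $e_{x_0}=y_{x_0}$, then $G(x,y_x,E_x)<B$ for all $x>x_0$.
\end{lemma}

\begin{proof}
Since $G$ is continuous and strictly increasing in $s$, effort is a continuous function of $(x,E_x,B)$. Solutions therefore exist. They satisfy $(1-x)E\le E_x\le E$, so they extend to $[0,1)$.

Whenever $G(x,0,E_x)\ge B$, effort is zero and \eqref{eq:dG} is strictly positive. This proves the claim about $e_{x_0}=0$, and uniqueness from such a day on. Where effort is positive, it equals
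\[
\min\big\{y_x,\ m^{-1}\big((B/E_x-\beta A(y_x))/\alpha\big)\big\}.
\]
This is locally Lipschitz in $E_x$, because $m^{-1}$ is locally Lipschitz on $(m(0),\infty)$. So the solution is unique, and continuity in $B$ follows from the Arzel\`a--Ascoli theorem.

Finally, if $e_{x_0}=y_{x_0}=y$, then keeping the pace $y$ solves the equation, since $(1-x)\tilde D(y|y)$ is strictly decreasing.
\end{proof}

Call a reward \emph{critical} if $0<e_x<y_x$ for all $x$.

\begin{lemma}\label{lem:threshold}
There is exactly one critical reward $B_C$. It lies in $(\tilde D(E|0),\tilde D(E|E))$ and gives $E_1=0$. The first two points of Proposition \ref{prop:infinite} hold.
\end{lemma}

\begin{proof}
Consider the set of rewards for which $e_x=0$ on some day, and the set for which $e_x=y_x$ on some day. By Lemma \ref{lem:ode} they are open and disjoint. They contain $(0,\tilde D(E|0)]$ and $[\tilde D(E|E),\infty)$ respectively, so some $B$ in between is critical.

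On any path with $E_1>0$ we have $G(x,0,E_x)\ge\beta E_1A(y_x)\to\infty$, so the person quits. In particular, critical paths have $E_1=0$.

Let $B$ be critical, and mark the path for another reward $B'$ with primes. Suppose $B'<B$. Whenever $E'_x\ge E_x$ we have $G(x,e_x,E'_x)>B'$, and so $e'_x<e_x$. Thus $E'_x-E_x$ increases strictly from zero, $E_1'>0$, and she quits. This also shows that the critical reward is unique.

Suppose $B'>B$. Whenever $E'_x=E_x$ we have $e'_x>e_x$. Hence $E'_x\le E_x$ throughout and $E'_1=0$, so she never quits. Since $B'$ is not critical, she reaches the required pace.
\end{proof}

The next lemma is the main step. It shows that on the critical path, current marginal disutility is comparable to the reward per remaining hour.

\begin{lemma}\label{lem:critical}
For $B=B_C$, effort $e_x$ is nondecreasing, and
\[
\alpha\,m(e_x)\le\frac B{E_x}\le\frac6\alpha\,m(e_x).
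\]
\end{lemma}

\begin{proof}
The identity $G(x,e_x,E_x)=B$ reads
\begin{equation}\label{eq:q}
B/E_x=\beta A(y_x)+\alpha m(e_x),
\end{equation}
which gives the first inequality.

Fix $x_0$, write $e=e_{x_0}$ and $y=y_{x_0}$, and let $z\ge e$. Effort must exceed $z$ on some later day. Otherwise $E_1=0$ would give $y_x\le z$, and then $B\le(1-x)\tilde D(z|z)\to0$.

Let $x_1=\inf\{x>x_0:e_x>z\}$ and $H(x)=G(x,z,E_x)$. Since $H(x)<B$ exactly when $e_x>z$, we have $e_{x_1}=z$, $H(x_1)=B$ and $H'(x_1)\le0$. On $[x_0,x_1]$ we have $e_x\le z$, so \eqref{eq:dG} and convexity give $H'\ge-\beta D(z)-\alpha m(z)z$. Also $H(x_0)-B=\alpha(m(z)-m(e))(1-x_0)y$. Integrating over $[x_0,x_1]$ yields
\begin{equation}\label{eq:I}
\alpha m(z)(y-z)\le\beta D(z)+\alpha m(e)y .
\end{equation}

Now take $z=e$ and use $H'(x_1)\le0$. The function $t\mapsto m(t)(t-e)-D(t)$ is increasing for $t\ge e$, and $y\le y_{x_1}$. Hence
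\begin{equation}\label{eq:II}
\beta\big[m(y)(y-e)-D(y)\big]\le\alpha m(e)e .
\end{equation}
By \eqref{eq:q}, $m(e_x)$ is differentiable in $x$. Differentiating $G(x,e_x,E_x)=B$ shows that $\alpha E_x\frac d{dx}m(e_x)$ equals the right side of \eqref{eq:II} minus the left side. So effort is nondecreasing.

Finally, let $w=y-e$ and $z=e+\alpha w/2$. Inserting $D(z)\le D(e)+\alpha wm(z)/2$ into \eqref{eq:I} gives
\[
\alpha wm(z)/2\le\beta D(e)+\alpha m(e)y\le m(e)y,
\]
and so $D(z)\le2m(e)y$. Inserting $D(y)\le D(z)+(1-\alpha/2)wm(y)$ into \eqref{eq:II} gives
\[
\alpha\beta wm(y)/2\le\beta D(z)+\alpha m(e)y\le2m(e)y .
\]
Therefore $\beta D(y)\le\beta D(z)+\beta wm(y)\le(2\beta+4/\alpha)m(e)y$. By \eqref{eq:q},
\[
B/E_{x_0}\le(2+4/\alpha)m(e)\le6m(e)/\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Note that $\Phi(a,b)=\int_a^bdA/m$. Integration by parts gives
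\[
\int_0^xD(e_t)\,dt=A(e_0)E-A(e_x)E_x+\int_0^xE_t\,dA(e_t).
\]
Both boundary products lie in $[0,B]$ by \eqref{eq:q}. By Lemma \ref{lem:critical}, the last integral lies between $\frac\alpha6B\,\Phi(e_0,e_x)$ and $\frac1\alpha B\,\Phi(e_0,e_x)$.

It remains to change the endpoints of $\Phi$. By \eqref{eq:q} and Lemma \ref{lem:critical},
\[
0\le\Phi(e_t,y_t)\le A(y_t)/m(e_t)\le6/(\alpha\beta)\quad\text{for every }t.
\]
Also $\alpha e_xm(e_x)\le B/(1-x)\le y_xm(y_x)$, so $\alpha e_x\le\bar z(x)\le y_x$. Since $y_0=E$ and $\Phi(\alpha e_x,e_x)\le\ln(1/\alpha)$, the difference between $\Phi(e_0,e_x)$ and $\Phi(E,\bar z(x))$ is bounded in terms of $\alpha$. This proves the two inequalities.

Suppose that $\Phi(E,\infty)<\infty$, and choose $a_0$ with $\Phi(a_0,\infty)<1/4$. Since $\int^\infty dz/z$ diverges, there are arbitrarily large $b$ with $A(b)/m(b)>3/4$. For $a_0\le a\le b$,
\[
\frac{A(b)}{m(b)}-\frac{A(a)}{m(a)}\le\frac{A(b)-A(a)}{m(b)}\le\Phi(a,b)<\frac14 .
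\]
So $A/m>1/2$ on $[a_0,\infty)$. Then $\Phi(a_0,\infty)\ge\frac12\int_{a_0}^\infty dA/A=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Lemma \ref{lem:threshold} gives the description of behavior. Since $\bar z(x)\to\infty$, Proposition \ref{prop:rate} gives $K(B_C)=\infty$. By Lemma \ref{lem:ode} and Fatou's lemma, $K(B)\to\infty$ as $B\to B_C$. Finally, $u(B)\le B-K(B)$.
\end{proof}

\subsection{Proofs for Section 4}

Written out, the perceived cost is
\begin{equation}\label{eq:R}
R_n(s)=\beta\big(nD(y_n)-D(s)\big)+\alpha m(s)(E_n-s).
\end{equation}
We always have $y_{n-1}\ge y_n$. If $e_n=0$, then $R_{n-1}\ge R_n$, so $e_{n-1}=0$. If $e_n=y_n$, then $y_{n-1}=y_n$ and $R_{n-1}\le R_n$, so $e_{n-1}=y_{n-1}$. Thus zero effort and full effort are both absorbing.

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\varepsilon>0$, and consider days with $x=1-n/T\le1-\varepsilon$. On these days $\bar E\le y_n\le\bar E/\varepsilon$, and $R_n(s)/T=G(x,s,E_n/T)+O(1/T)$ uniformly. Since $m$ is continuous and strictly increasing, $e_n$ differs from the effort rule of Definition \ref{def:cont} at $(x,E_n/T)$ by $o(1)$, uniformly.

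By the Arzel\`a--Ascoli theorem and uniqueness, the interpolated paths and their efforts converge uniformly to the critical ones on $[0,1-\varepsilon]$. Hence $\liminf K/T\ge\int_0^{1-\varepsilon}D(e_x)\,dx$. Now let $\varepsilon\to0$.
\end{proof}

\subsubsection*{Upper bounds}

I first show that effort never recovers once it has fallen.

\begin{lemma}\label{lem:peak}
If $e_{n-1}<e_n$, then $e_j<e_n$ for all $j<n$.
\end{lemma}

\begin{proof}
Since $e_{n-1}<e_n\le y_{n-1}$, there is an $s<e_n$ with $R_{n-1}(s)>B\ge R_n(s)$. For $1\le j\le n$ put $\hat E_j=E_n-(n-j)e_n>0$ and
\[
f(j)=\beta\big(jD(\hat E_j/j)-D(s)\big)+\alpha m(s)(\hat E_j-s).
\]
The function $(j,E)\mapsto jD(E/j)$ is jointly convex, so $f$ is convex. Since $f(n)\le B<f(n-1)$, we have $f(j)>B$ for all $j<n$.

If the efforts on days $n-1,\dots,j+1$ are at most $e_n$, then $E_j\ge\hat E_j$. Thus $R_j(s)\ge f(j)>B$ and $e_j\le s$. The claim follows by induction.
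\end{proof}

The constant $\kappa$ comes from an inequality for convex polygons. The device of moving one vertex until some vertex disappears is classical; see Mahler (1939).

\begin{lemma}\label{lem:polygon}
Let $C:\mathbb R\to\mathbb R$ be convex and piecewise linear, with kinks $\xi_0<\dots<\xi_r$ and values $C_j=C(\xi_j)>0$. Let its slope be $-\bar\nu$ to the left of $\xi_0$ and $-\nu_j<0$ just to the right of $\xi_j$. Let $\mu_j$ be the increase in slope at $\xi_j$, and let $S_j=\sup_{t<\xi_j}(\xi_j-t)/C(t)$. Then
\[
F(C):=\sum_{j=0}^r\mu_j\Big(S_j-\frac1{\bar\nu}\Big)\le\kappa\sqrt{\ln\frac{C_0}{C_r}\cdot\ln\frac{\bar\nu}{\nu_r}} .
\]
\end{lemma}

\begin{proof}
The ratio defining $S_j$ is monotone on each linear piece. So $S_j$ is the largest of the \emph{candidates} $1/\bar\nu$ and $(\xi_j-\xi_i)/C_i$ for $i<j$. Listing extra points at which the slope does not change has no effect on $F$.

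I use induction on $r$. For $r=0$ we have $F=0$.

\textbf{Case 1:} For every $j\ge1$, $S_j$ equals $1/\bar\nu$ or $(\xi_j-\xi_{j-1})/C_{j-1}$. Since $\xi_j-\xi_{j-1}=(C_{j-1}-C_j)/\nu_{j-1}$,
\[
F\le\sum_{j=1}^r\Big(1-\frac{\nu_j}{\nu_{j-1}}\Big)\Big(1-\frac{C_j}{C_{j-1}}\Big)\le\kappa\sum_{j=1}^r\sqrt{\ln\frac{\nu_{j-1}}{\nu_j}\cdot\ln\frac{C_{j-1}}{C_j}} .
\]
The second step uses $1-\exp(-t)\le\sqrt{\kappa t}$. The Cauchy--Schwarz inequality finishes this case.

\textbf{Case 2:} For some $1\le j\le r-1$, $S_{j+1}$ is attained by an index $i<j$. Vary $C_j$, keeping all the $\xi_l$, the other values $C_l$ and the two outer slopes fixed. Of the weights, only $\mu_{j-1},\mu_j,\mu_{j+1}$ change, and they are affine in $C_j$. The values of $C_j$ for which all three are nonnegative form a compact interval, on which $C_j>C_{j+1}>0$.

For each $l$, fix a candidate that attains $S_l$ initially, choosing the index $i$ when $l=j+1$. Using these candidates in place of the $S_l$ gives a lower bound on $F$ that is exact at the initial value of $C_j$.

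This lower bound is convex in $C_j$. For $l\le j+1$, the candidate is constant and the weight is affine. For $l\ge j+2$, the weight is constant and the candidate is either constant or a positive multiple of $1/C_j$.

So at one end of the interval, $F$ is at least its initial value. There the function has fewer kinks and the same outer slopes, and the ratio of its values at the first and last kinks is at most $C_0/C_r$. The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:worst}, part 1]
Rescale $D$ so that $B=1$. If $e_T=0$ then $K=0$, so assume $e_T>0$.

\textbf{Step 1: Daily constraints.} If $e_n>0$, then $R_n(z)\le1$ for all $z\in[0,e_n]$. Taking $z=0$ gives
\begin{equation}\label{eq:start}
\beta nD(y_n)\le1 .
\end{equation}
Using $nD(y_n)\ge nD(z)+m(z)(E_n-nz)$ in \eqref{eq:R} gives
\begin{equation}\label{eq:local}
\beta(n-1)D(z)+m(z)(E_n-nz)+\alpha(n-1)zm(z)\le1 .
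\end{equation}
In particular, $(n-1)D(e_n)\le1$.

\textbf{Step 2: Reduction to one integral.} Let $N$ be the smallest integer with $N\ge2$ and $e_T\le e_{T-1}\le\dots\le e_N$. The days $n<N$ cost at most $1/\beta$ in total. For $N=2$ this follows from \eqref{eq:start}. For $N>2$, Lemma \ref{lem:peak} bounds their cost by $(N-1)D(e_N)\le1$.

Put $e_{T+1}=0$. For $N\le n\le T$ and $z\in(e_{n+1},e_n]$, define $n(z)=n$ and $C(z)=E_n-nz$. With $C(0)=Ty_T$, the function $C$ is continuous, convex and nonnegative on $[0,e_N]$, and its slope is $-n(z)$. Moreover,
\[
\sum_{n=N}^TD(e_n)=\int_0^{e_N}(n(z)-N+1)\,m(z)\,dz\le\int_0^{e_N}(n(z)-1)\,m(z)\,dz .
\]
Let $z_0=\max\{y_T,D^{-1}(1/T)\}$, and let $z_1$ be the largest $z\le e_N$ with $C(z)\ge z$. The part of the last integral below $z_0$ is at most $TD(z_0)\le1/\beta$.

If $z_1<e_N$, then $C(z_1)=z_1$, and \eqref{eq:local} gives $m\le1/(\alpha z_1)$ on $[z_1,e_N]$. So the part above $z_1$ is at most $C(z_1)/(\alpha z_1)=1/\alpha$. Therefore
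\begin{equation}\label{eq:KJ}
K\le J+\frac2\beta+\frac1\alpha,\qquad J=\int_{z_0}^{z_1}(n(z)-1)\,m(z)\,dz,
\end{equation}
where $J=0$ if $z_1\le z_0$.

Assume $z_1>z_0$. Then $y_T<z_1\le C(z_1)<Ty_T$, so $z_1=y_TT^v$ for some $v\in(0,1)$. Since $D(z_1)\le D(e_N)\le1$,
\begin{equation}\label{eq:logs}
\ln\frac{D(z_1)}{D(z_0)}\le\ln T,\qquad\ln\frac{C(0)}{C(z_1)}\le(1-v)\ln T,\qquad\ln\frac{z_1}{z_0}\le v\ln T .
\end{equation}

\textbf{Step 3: A first bound on $J$.} Integrate \eqref{eq:local}, with $n=n(z)$, against the measure $dJ=(n-1)m\,dz$ on $[z_0,z_1]$. For a positive function $f$, Cauchy--Schwarz gives $\int f\,dJ\ge J^2/\int f^{-1}dJ$. For $f=(n-1)D$, $f=mC$ and $f=(n-1)zm$, the integral $\int f^{-1}dJ$ is at most the first, second and third logarithm in \eqref{eq:logs}. Hence
\begin{equation}\label{eq:first}
J\le\frac{\ln T}{\beta+\frac1{1-v}+\frac\alpha v}\le\frac{\ln T}{\beta+(1+\sqrt\alpha)^2}=\frac{\ln T}{2+2\sqrt\alpha}.
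\end{equation}

\textbf{Step 4: A second bound on $J$.} Restrict $C$ to $[0,z_1]$ and extend it linearly in both directions. Use the notation of Lemma \ref{lem:polygon}, with $\bar\nu=T$. I claim that $\beta D(\xi_j)\le S_j$ at every kink.

If $\xi_j\le y_T$, this follows from \eqref{eq:start} and $S_j\ge1/T$. Otherwise $y_{n+1}<\xi_j\le y_n$ for some $n\ge N$, because $\xi_j\le e_N\le y_N$. Put $t=e_{n+1}<\xi_j$. Then
\[
C(t)=n(y_n-t)=(n+1)(y_{n+1}-t).
\]
So the affine function $z\mapsto(z-t)/C(t)$ equals $1/n$ at $y_n$ and $1/(n+1)$ at $y_{n+1}$. By \eqref{eq:start} and convexity, it is at least $\beta D$ between these points. This proves the claim.

Integration by parts gives
\[
J\le\int_0^{z_1}n(z)m(z)\,dz=\sum_j\mu_jD(\xi_j)+n(z_1)D(z_1).
\]
The last term is at most $1/\beta$ by \eqref{eq:start}, and $\sum_j\mu_j\le T$. The claim, Lemma \ref{lem:polygon} and \eqref{eq:logs} now give
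\begin{equation}\label{eq:second}
\beta J\le2+\kappa\sqrt{1-v}\,\ln T .
\end{equation}

\textbf{Step 5: Combining the bounds.} If $v\ge2\alpha$, then $\sqrt{1-v}\le\beta$, and \eqref{eq:second} gives $J\le\kappa\ln T+2/\beta$.

If $v<2\alpha$, use \eqref{eq:first}. Its first denominator is at least $2-\alpha+v+\alpha/v$. This is at least $5/2$ when $\alpha\le v<2\alpha$. When $v<\alpha$, it equals $3+(\alpha/v-1)(1-v)\ge3$. So $J\le\frac25\ln T\le\kappa\ln T$.

The bound now follows from \eqref{eq:KJ}, \eqref{eq:first}, $L\le K+1$ and $4/\beta+1/\alpha+1\le4/(\alpha\beta)$.
\end{proof}

\subsubsection*{Lower bounds}

\begin{lemma}\label{lem:interior}
Suppose that $zm'(z)\ge\eta\,m(z)$ for some $\eta>0$ and all $z>0$. Let $\underline n>1+1/(\alpha\eta)$ be an integer. For every $T\ge\underline n$ and $E>0$, there is a $B$ such that on all days $n\ge\underline n$, we have $0<e_n<y_n$ and
\begin{equation}\label{eq:sandwich}
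(n-1)\tilde D(y_n|e_n)\le B\le n\tilde D(y_n|e_n).
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge\underline n$ and $0<s\le y_n$,
\[
R_n'(s)=-m(s)+\alpha m'(s)(E_n-s)\ge m(s)\big(\alpha\eta(n-1)-1\big)>0 .
\]
So on these days effort is continuous in $(E_n,B)$, and $e_{\underline n}/y_{\underline n}$ is continuous in $B$. This ratio is $0$ for small $B$ and $1$ for large $B$. Choose $B$ to make it $1/2$.

Since both extremes are absorbing, $0<e_n<y_n$ for all $n\ge\underline n$. Thus $R_n(e_n)=B$. Together with $0\le\tilde D(e_n|e_n)\le\tilde D(y_n|e_n)$, this gives \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:worst}, part 1]
Take $D(e)=e^p/p$ with $k_p=k(\alpha)$. Constants in this proof depend only on $\alpha$. It suffices to treat $T\ge\underline n$, with $B$ from Lemma \ref{lem:interior}. Define
\[
\theta_n=\frac{e_n}{y_n},\quad\theta_*=1-\frac1p,\quad r_n=\frac B{nD(y_n)},\quad\psi(\theta)=\beta+\alpha p\theta^{p-1}.
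\]
By \eqref{eq:sandwich}, $(1-1/n)\psi(\theta_n)\le r_n\le\psi(\theta_n)$ for $n\ge\underline n$. So $\phi_n=\ln(r_n/\psi(\theta_*))$ is bounded. It has the sign of $\theta_n-\theta_*$ unless $|\theta_n-\theta_*|=O(1/n)$.

From $y_{n-1}/y_n=1+(1-\theta_n)/(n-1)$ we get
\[
\phi_{n-1}-\phi_n=p(\theta_n-\theta_*)/n+O(n^{-2}).
\]
In either case, therefore, $|\phi_{n-1}|-|\phi_n|\ge p|\theta_n-\theta_*|/n-O(n^{-2})$. Summing gives $\sum_{n>\underline n}|\theta_n-\theta_*|/n=O(1)$. Finally,
\[
D(e_n)=\frac Bn\cdot\frac{\theta_n^p}{r_n}\ge\frac Bn\cdot\frac{\theta_n^p}{\psi(\theta_n)}\ge\frac Bn\big(k_p-O(|\theta_n-\theta_*|)\big).
\]
Hence $K\ge B(k_p\ln T-O(1))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:worst}, part 2]
Fix $\Lambda>\lambda>1$ and put $p=\ln\Lambda/\ln\lambda>1$. Let $D_0$ be the convex piecewise linear function through the points $(\lambda^j,\Lambda^j)$, $j\in\mathbb Z$, with $D_0(0)=0$. For a smooth probability density $\varphi$ supported in $[-\varepsilon,\varepsilon]$, let
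\[
D(z)=\int D_0(z\exp(s))\,\varphi(s)\,ds+\varepsilon z^p .
\]
This function is admissible, is smooth on $(0,\infty)$, and satisfies $D(\lambda z)=\Lambda D(z)$. The functions $zm'/m$ and $zm/D$ are positive, continuous and periodic in $\ln z$. So Lemma \ref{lem:interior} applies, and $zm\le PD$ for some constant $P$.

Take $\alpha$ small and $\underline n\ge1/\alpha$. The constants in $O(\alpha)$ below do not depend on $\alpha$ or $T$. Since $\beta D(y_n)\le\tilde D(y_n|e_n)\le(\beta+\alpha P)D(y_n)$, inequality \eqref{eq:sandwich} gives
\[
nD(y_n)=B(1+O(\alpha))\qquad\text{for }n\ge\underline n .
\]
Let $n_j=\lfloor B\Lambda^{-j}/D(1)\rfloor$. If $\underline n\le n_j\le T$, then $D(y_{n_j})=D(\lambda^j)(1+O(\alpha))$. Since $A$ is increasing, this implies $y_{n_j}=\lambda^j(1+O(\alpha))$.

Consider a block of days $n_{j+1}<n\le n_j$ with both endpoints in $[\underline n,T]$. Average effort on the block is
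\[
\frac{n_jy_{n_j}-n_{j+1}y_{n_{j+1}}}{n_j-n_{j+1}}=\lambda^j(\sigma+O(\alpha)),\qquad\sigma=\frac{\Lambda-\lambda}{\Lambda-1}.
\]
By Jensen's inequality, the block costs at least $B[(1-1/\Lambda)D(\sigma)/D(1)-O(\alpha)]$. The number of blocks is $\ln T/\ln\Lambda$, up to a term that is bounded in $T$. Thus
\[
\liminf_{\alpha\to0}\ \liminf_{T\to\infty}\frac{W_T(\alpha)}{\ln T}\ge\frac{1-1/\Lambda}{\ln\Lambda}\cdot\frac{D(\sigma)}{D(1)} .
\]
As $\varepsilon\to0$, the last ratio tends to $D_0(\sigma)$. By convexity,
\[
D_0(\sigma)\ge1-(1-\sigma)\frac{1-1/\Lambda}{1-1/\lambda}=1-\frac\lambda\Lambda .
\]
Letting $\lambda\to1$ gives the lower bound $(1-1/\Lambda)^2/\ln\Lambda$, whose maximum over $\Lambda$ is $\kappa$. Part 1 gives the matching upper bound.
\end{proof}

\subsubsection*{The exact coefficient for a strong bias}

I use the maximal theorem of Hardy and Littlewood (1930): if $\mathcal Mf(\zeta)$ is the supremum of the averages of $|f|$ over intervals containing $\zeta$, then $\mathcal M$ is bounded on $L^2(\mathbb R)$.

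\begin{proof}[Proof of Proposition \ref{prop:worst}, part 3]
Keep the notation of Steps 1 and 2 of the upper bound, and write $k=k(\alpha)$. By \eqref{eq:KJ} and part 1, it suffices to prove $J\le k\ln T+O(1)$ when $z_1>z_0$ and $\beta$ is small. In this proof $M$ denotes absolute constants.

\textbf{Step 1: Change of variables.} Let $\zeta=\ln z$ range over $I=[\zeta_0,\zeta_1]=[\ln z_0,\ln z_1]$. With $n=n(z)$, define the following functions of $\zeta$:
\[
c=mC,\qquad\rho=nz/C,\qquad h=c\rho=nzm,\qquad X=nD(y_n).
\]
Then $J\le\int_Ih$, and $0<c\le1$ by \eqref{eq:local}. Since $\rho\,d\zeta=-d\ln C$, \eqref{eq:logs} gives $\int_I(1+\rho)\le\ln T$.

By $R_n(z)\le1$ and \eqref{eq:local},
\[
\beta X+\alpha(c+h)\le1+\beta D(z)+\alpha zm(z)\le1+\frac1{n-1}.
\]
Multiply by $h$ and integrate, using $\int_Ih/(n-1)\le2D(z_1)\le2$. This gives
\begin{equation}\label{eq:lagrange}
k\ln T-J\ge\int_I\big[k(1+\rho)-2c\rho+\alpha c^2\rho(1+\rho)+\beta hX\big]d\zeta-2 .
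\end{equation}

\textbf{Step 2: Constant profiles.} For a power profile, $c$ and $\rho$ are constant and $hX$ takes the value
\[
\Gamma(c,\rho)=c^2\rho^2\,\frac{(1+1/\rho)^{1+\rho}}{1+\rho}.
\]
If we replace $hX$ by $\Gamma$ and set $p=1+\rho$, the integrand in \eqref{eq:lagrange} becomes
\[
p(k-k_p)+\frac{(c\rho-pk_p)^2}{pk_p}\ge0 .
\]
Let $p_*$ maximize $k_p$, and put $\rho_*=p_*-1$ and $c_*=p_*k/\rho_*$. The last expression vanishes at $(c_*,\rho_*)$, and so does its gradient. From $1/4\le k\le(p_*-1)/(\alpha p_*^2)$ we see that $(k,c_*,\rho_*)\to(1/4,1/2,1)$ as $\beta\to0$.

Write $\delta=(\delta_1,\delta_2)=(c-c_*,\rho-\rho_*)$ and $\omega=\min\{|\delta|,|\delta|^2\}$. Let $\Gamma_*$ and $\nabla\Gamma_*$ be the value and gradient of $\Gamma$ at $(c_*,\rho_*)$, and set
\[
g(c,\rho)=k(1+\rho)-2c\rho+\alpha c^2\rho(1+\rho)+\beta(\Gamma_*+\nabla\Gamma_*\cdot\delta).
\]
I claim that there is an absolute $\varepsilon>0$ such that, for small $\beta$,
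\begin{equation}\label{eq:coercive}
g\ge\varepsilon\omega\qquad\text{on }[0,1]\times[0,\infty).
\end{equation}
The polynomial $g$ and its gradient vanish at $(c_*,\rho_*)$. As $\beta\to0$, its coefficients converge to those of $\rho(c-\frac12)^2+(c\rho-\frac12)^2$. On our domain this limit vanishes only at $(1/2,1)$, where its Hessian is positive definite. This proves \eqref{eq:coercive} on any fixed bounded range of $\rho$. For large $\rho$, minimizing the two middle terms over $c$ gives $g\ge(1/4-\beta M)(1+\rho)-1/\alpha$, which proves the rest.

\textbf{Step 3: General profiles.} Let $\Omega=\int_I\omega$. I show that
\begin{equation}\label{eq:nonlocal}
\int_IhX\ge\int_I(\Gamma_*+\nabla\Gamma_*\cdot\delta)-M(1+\Omega).
\end{equation}
Extend $(c,\rho)$ by $(c_*,\rho_*)$ outside $I$. Put $\ell=\ln(1+1/\rho)$, $\ell_*=\ln(1+1/\rho_*)$ and $w_s=\int_0^s\delta_2(\zeta+t)\,dt$. Functions written without an argument are evaluated at $\zeta$.

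Call $\zeta\in I$ \emph{good} if $\rho\in[1/2,2]$ and $\zeta\le\zeta_1-2$. At good points $\ell<2$. The other points of $I$ have measure at most $2+M\Omega$.

We have $y_n=z\exp(\ell)$. For $z'=z\exp(s)\in[z_0,z_1]$,
\[
n(z)\,m(z')\,z'=\rho\,c(\zeta+s)\exp(s)\frac{C(z)}{C(z')}=\rho\,c(\zeta+s)\exp(p_*s+w_s).
\]
At a good point, $X$ is at least the integral of this expression over $s\in[\zeta_0-\zeta,\ell]$. For $s<0$ we have $p_*s+w_s\le s$. So extending the range to $-\infty$ raises the resulting bound on $hX$ by at most $4\exp(\zeta_0-\zeta)$. Using $\exp(w_s)\ge1+w_s$, we get $hX\ge Q-4\exp(\zeta_0-\zeta)$, where
\[
Q=\frac{c\rho^2c_*\exp(p_*\ell)}{p_*}+c\rho^2\int_{-\infty}^{\ell}\exp(p_*s)\big[\delta_1(\zeta+s)+c_*w_s+\delta_1(\zeta+s)w_s\big]ds .
\]
Let $b$ be the gradient of the first term with respect to $(c,\rho)$, taken at $(c_*,\rho_*)$. The part of $Q$ that is linear in $\delta$ is
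\[
\mathcal L\delta=b\cdot\delta+c_*\rho_*^2\int_{-\infty}^{\ell_*}\exp(p_*s)\big[\delta_1(\zeta+s)+c_*w_s\big]ds .
\]

To bound the remainder, define
\[
U=|\delta|+\int_{-\infty}^2\exp(s/2)\,|\delta(\zeta+s)|\,ds+\mathcal M\delta_1(\zeta+\ell_*).
\]
Then $|w_s|\le M\exp(|s|/2)\,U$ for $s\le2$, and $|\mathcal L\delta|\le MU$. At a good point $|\delta|\le M\min\{1,U\}$, and $Q-\Gamma_*-\mathcal L\delta$ has four sources:
\begin{itemize}
\item The Taylor remainder of the first term is at most $M|\delta|^2$ in absolute value.
\item The product $\delta_1(\zeta+s)w_s$ contributes at most $MU\min\{1,U\}$, since $|\delta_1|\le1$ and $p_*>1$.
\item Replacing $\ell$ by $\ell_*$ in the rest of the integral changes it by at most $M|\delta|U$. This uses $|\ell-\ell_*|\le M|\delta|$ and the definition of $\mathcal M$.
\item Replacing the factor $c\rho^2$ by $c_*\rho_*^2$ changes it by at most $M|\delta|U$.
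\end{itemize}
So at good points,
\[
hX\ge\Gamma_*+\mathcal L\delta-M\min\{U,U^2\}-4\exp(\zeta_0-\zeta).
\]
At the other points of $I$,
\[
hX\ge0\ge\Gamma_*+\mathcal L\delta-M\big(1+\min\{U,U^2\}\big).
\]

Next split $\delta$ according to whether $|\delta|>1$. The large part has $L^1$ norm at most $\Omega$. The small part and $\delta_1$ each have squared $L^2$ norm at most $\Omega$. By Young's convolution inequality and the maximal theorem, $U\le U_1+U_2$ with $\|U_1\|_1+\|U_2\|_2^2\le M\Omega$. Hence
\[
\int\min\{U,U^2\}\le\int(2U_1+4U_2^2)\le M\Omega .
\]
It follows that $\int_IhX\ge\int_I(\Gamma_*+\mathcal L\delta)-M(1+\Omega)$.

Finally, $\mathcal L$ is convolution with a point mass plus an exponentially decaying density. For a constant profile,
\[
c\rho^2\int_{-\infty}^{\ell}c\exp(p_*s+w_s)\,ds=\Gamma(c,\rho),
\]
so the total mass of this kernel is $\nabla\Gamma_*$. Thus $\int_{\mathbb R}\mathcal L\delta=\int_I\nabla\Gamma_*\cdot\delta$. Since $|\delta|\le\mathbf 1_I+\omega$ and the kernel has a bounded first absolute moment, $\int_{\mathbb R\setminus I}|\mathcal L\delta|\le M(1+\Omega)$. This proves \eqref{eq:nonlocal}.

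\textbf{Step 4: Conclusion.} Inequalities \eqref{eq:lagrange}, \eqref{eq:coercive} and \eqref{eq:nonlocal} give
\[
k\ln T-J\ge(\varepsilon-\beta M)\Omega-\beta M-2 .
\]
For small $\beta$ the right side is at least $-3$, as required.
\end{proof}

\section*{References}

Augenblick, Ned, and Matthew Rabin. 2019. ``An Experiment on Time Preference and Misprediction in Unpleasant Tasks.'' \emph{Review of Economic Studies} 86 (3): 941--975.

Hardy, G. H., and J. E. Littlewood. 1930. ``A Maximal Theorem with Function-Theoretic Applications.'' \emph{Acta Mathematica} 54: 81--116.

Kaufmann, Marc. 2020. ``Projection Bias in Effort Choices.'' Working Paper.

Kaufmann, Marc. 2021. ``Projection Bias in Effort Choices.'' arXiv:2104.04327.

Kaufmann, Marc. 2022. ``Projection Bias in Effort Choices.'' \emph{Games and Economic Behavior} 135: 368--393.

Kleinberg, Jon, and Sigal Oren. 2014. ``Time-Inconsistent Planning: A Computational Problem in Behavioral Economics.'' In \emph{Proceedings of the Fifteenth ACM Conference on Economics and Computation}. arXiv:1405.1254.

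Loewenstein, George, Ted O'Donoghue, and Matthew Rabin. 2003. ``Projection Bias in Predicting Future Utility.'' \emph{Quarterly Journal of Economics} 118 (4): 1209--1248.

Mahler, Kurt. 1939. ``Ein Minimalproblem f\"ur konvexe Polygone.'' \emph{Mathematica (Zutphen) B} 7: 118--127.

O'Donoghue, Ted, and Matthew Rabin. 1999. ``Doing It Now or Later.'' \emph{American Economic Review} 89 (1): 103--124.

\end{document}
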